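\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\si}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\Delta}
\newcommand{\ind}{\mathbf 1}
\newcommand{\tv}{{\rm TV}}
\newcommand{\tent}{T_{\rm ENT}}
\newcommand{\muin}{\mu_{\rm in}}
\newcommand{\id}{{\rm id}}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\rE}{\mathrm E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
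\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\DJ@}{}
\newcommand{\Dj}{\cD^{\rm J}_{\si,x}}
\newcommand{\Dw}{\cD_{\si,x}}

\begin{document}
\title{Mixing profiles in partially regenerating dynamic digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the random walk on a directed configuration model whose edges are rewired in time. Caputo and Quattropani found its relaxation profile when the whole digraph is regenerated at once, and asked about partial regenerations such as random transpositions. We answer this question for an arbitrary law of the number of regenerated edges, when the rewiring rate $\rho$ of a single edge tends to zero. We obtain one formula for the joint process and one for the position of the walk. For small updates the joint process mixes together with the environment, while the walk relaxes in two stages. The first stage has a trichotomy governed by $\rho\log^2n$. The second takes place on the time scale $1/\rho$ and runs through the PageRank vectors of the initial digraph. The main tool is a cutoff theorem for digraphs obtained from one random configuration by an arbitrary sequence of permutations.
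\end{abstract}

\maketitle

\section{Introduction}
A random walk on a changing network loses memory through its own motion and through the motion of the edges. For non-backtracking walks on undirected configuration models, the interplay of the two mechanisms is well understood \cite{AGHH1,AGHH2,AGHHN}. Directed graphs are harder, because a change of the edges also changes the stationary distribution. Caputo and Quattropani \cite{CQ} overcame this difficulty for digraphs that are resampled entirely at random times. They left open the case of partial regenerations, with random transpositions as the basic example. Here we treat regenerations of arbitrary random size, from two edges to all of them.

\subsection{Directed configuration model}
Each vertex $x\in[n]$ carries a set $E_x^+$ of $d_x^+$ tails and a set $E_x^-$ of $d_x^-$ heads. As in \cite{CQ}, we assume that for a constant $\D$,
\[
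2\le d_x^\pm\le\D,\qquad \sum_xd_x^+=\sum_xd_x^-=m.
\]
Let $E^\pm=\bigcup_xE_x^\pm$, and write $v(e)$ for the vertex carrying the tail or head $e$. A \emph{configuration} is a bijection $\si:E^+\to E^-$. A step of the random walk from $x$ chooses $e\in E_x^+$ uniformly and moves to $v(\si(e))$. We call $P_\si$ the transition matrix and $\pi_\si$ a stationary distribution, and we set $\muin(x)=d_x^-/m$.

The symbols $\bbP,\bbE$ refer to a uniformly random $\si$. All quantities may depend on $n\to\infty$, and times are rounded down. For a deterministic sequence $y$ we write
\[
Y_{\si,x}\simeq y\qquad\text{if}\qquad \max_{x\in[n]}|Y_{\si,x}-y|\overset{\bbP}{\longrightarrow}0.
\]

\subsection{Mixing of static digraphs}
Let $D_1,D_2,\dots$ be independent copies of the out-degree of a vertex with law $\muin$. Call $H$ and $\varsigma^2$ the mean and variance of $\log D_1$, and define
\[
\tent=\frac{\log n}{H},\qquad \vartheta(t)=\Pr(D_1\cdots D_t\le n),\qquad L=\lceil 2\log_2n\rceil .
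\]
Bordenave, Caputo and Salez \cite[Theorems 1 and 2]{BCS1} proved that $\|P_\si^t(x,\cdot)-\pi_\si\|_\tv\simeq\vartheta(t)$ for $t=\beta\tent$, $\beta\neq1$, where $\vartheta(t)\to\ind(\beta<1)$. They proved the same inside the cutoff window, where $\vartheta$ is a Gaussian tail, provided that
\begin{equation}\label{eq:var}
\varsigma^2\log n\gg(\log\log n)^2.
\end{equation}
We call a sequence $t=t(n)$ \emph{admissible} if for every constant $A>0$,
\[
\vartheta(t-A\log\log n)-\vartheta(t+A\log\log n)\to0 .
\]
By the Berry--Esseen theorem, every sequence is admissible under \eqref{eq:var}. Together with Chebyshev's inequality, this shows that $t$ is always admissible when $|t-\tent|\gg\log\log n$.

The stationary distribution is described by a martingale, also from \cite{BCS1}. Consider the tree whose root $o$ has a label with law $\muin$, and in which a node with label $x$ has $d_x^-$ children. These have independent labels, equal to $z$ with probability $d_z^+/m$. Nodes inherit the degrees of their labels. Let $\omega(a)$ be the product of the inverse out-degrees along the path from $o$ to $a$, with $o$ excluded, and set
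\[
W_j=\frac1{d_o^-}\sum_{a\text{ at depth }j}d_a^-\,\omega(a).
\]
We write $\rE$ for expectation over the tree. Then $W_0=1$, and $W_j$ is a martingale with a limit $W_\infty$; see Section~\ref{se:rw}. Define
\[
\Phi(u)=\rE\big[1-(1-u)W_\infty\big]_+,\qquad q=\Phi(0).
\]
One has $\Phi(1)=1$ and $q=\bbE\|\pi_\si-\muin\|_\tv+o(1)$. In the Eulerian case $\Phi(u)=u$.

\subsection{Mixing of dynamic digraphs}
Let $\cS$ be the group of permutations of $E^+$, and let $\kappa$ be a probability on $\cS$ invariant under conjugation. The \emph{updates} $g_1,g_2,\dots$ are i.i.d.\ with law $\kappa$ and independent of $\si$. We set
\[
h_s=g_1\circ\cdots\circ g_s,\qquad \xi_s=\si\circ h_s .
\]
At time $s$ the configuration becomes $\xi_s$, and the walk then moves from $X_{s-1}$ to $X_s$ according to $P_{\xi_s}$. We write $\bP_{\si,x}$ for the law of the chain $(\xi_s,X_s)$ started at $(\si,x)$, and $\bP,\bE$ for averages over the updates. Throughout the paper we assume
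\[
\rho:=\bP(g_1(e)\neq e)\to0 .
\]

A \emph{block shuffle of size $K$} selects $K$ tails uniformly and permutes them uniformly, that is, it regenerates $K$ random edges. Call $\kappa_K$ its law. Full regeneration at rate $\alpha$ is the case $\kappa=(1-\alpha)\delta_\id+\alpha\kappa_m$. For the joint process only, we assume:
\begin{itemize}
\item[(A)] $\kappa$ is a mixture of block shuffles of arbitrary sizes and of uniform laws on conjugacy classes with at least $m/2$ fixed points.
\end{itemize}
This covers every law of the number of regenerated edges, and also random transpositions.

Following \cite{CQ}, put $\nu(\eta,y)=\pi_\eta(y)/m!$. This measure approximates the stationary law of the joint chain (Remark~\ref{re:stat}). Define
\[
\Dj(t)=\|\bP_{\si,x}(\xi_t=\cdot,X_t=\cdot)-\nu\|_\tv,\qquad
\chi_t=\prod_{s=1}^t\frac{\#\{e:\,h_s(e)\in\{e,h_t(e)\}\}}m .
\]
The $s$-th factor in $\chi_t$ is the fraction of the edges of $\xi_s$ that belong to $\xi_0$ or to $\xi_t$.

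\begin{theorem}\label{th:joint}
Assume {\rm(A)}. For every admissible $t$,
\begin{equation}\label{eq:joint}
\Dj(t)\simeq\sum_{h\in\cS}\Big[\frac1{m!}-\bE\big[(1-\vartheta(t)\chi_t)\,\ind(h_t=h)\big]\Big]_+ .
\end{equation}
\end{theorem}

Without the term $\vartheta(t)\chi_t$, the right hand side is the total variation distance $\cE(t)$ between the law of $h_t$ and the uniform law. The correction is the chance that the walk has not mixed by itself and has crossed only edges that can be read from the initial or the final digraph.

\begin{corollary}\label{co:joint}
\leavevmode
\begin{enumerate}
\item If every update fixes at least $m/2$ tails, then $\Dj(t)\simeq\cE(t)$ for every $t=t(n)$.
\item The same holds if $\kappa=(1-\alpha)\delta_\id+\alpha\kappa_K$ and $m-K\to\infty$.
\item If $\kappa=(1-\alpha)\delta_\id+\alpha\kappa_{m-r}$ with $r\ge0$ fixed, $\beta>0$ is fixed, and $t=\beta/\alpha$ is admissible, then
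\[
\Dj(t)\simeq e^{-\beta}\,\rE\big[1+\beta-\beta(1-\vartheta(t))\,N(N-1)\cdots(N-r+1)\big]_+ ,
\]
where $\rE$ here averages over a Poisson variable $N$ of mean one.
\end{enumerate}
\end{corollary}

For $r=0$ the profile is $e^{-\beta}(1+\beta\vartheta(t))$. This contains the three scenarios of \cite[Theorem 1.3]{CQ} for the directed configuration model. Under \eqref{eq:var} it also resolves the discontinuity at $t\sim\tent$, which is excluded there. (In \cite{CQ} the walk rests during a regeneration; see Remark~\ref{re:rest}.) Part (2) shows that in this two-parameter family the correction requires all but boundedly many edges to be regenerated at once.

For random transpositions \cite{DS}, $\kappa$ gives mass $1/m$ to the identity and $2/m^2$ to each transposition. Teyssier \cite[Theorem 1.1]{Tey} proved that $\cE(\frac12m\log m+cm)$ converges to the right hand side below. Hence, for every $c\in\mathbb R$,
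\[
\Dj\big(\tfrac12m\log m+cm\big)\simeq\|{\rm Poisson}(1+e^{-2c})-{\rm Poisson}(1)\|_\tv .
\]
For profiles of other conjugacy invariant shuffles, see \cite{Tey2}.

The proofs rest on the following result, in which the rewiring is arbitrary. Write $Q_{s,t}=P_{\xi_{s+1}}\cdots P_{\xi_t}$.

\begin{theorem}[Cutoff in sequences of digraphs]\label{th:seq}
Let $h_1,h_2,\ldots\in\cS$ be deterministic and $\xi_s=\si\circ h_s$. Let $k\to\infty$ with $k\le\log\log\log n$. The following hold uniformly in $(h_s)$.
\begin{enumerate}
\item Let $t$ be admissible and $U_x=\{y:Q_{0,t}(x,y)\ge L^2/n\}$. For every $\e>0$, with probability $1-O(n^{-1/2})$,
\[
\max_{x}\sum_{y\notin U_x}\big|Q_{0,t}(x,y)-(1-\vartheta(t))\,\muin Q_{(t-k)_+,t}(y)\big|\le\e .
\]
\item $\bbE\|\muin Q_{s,t}-\muin Q_{t-k,t}\|_\tv\to0$, uniformly in $0\le s\le t-k$.
\end{enumerate}
In particular, $\|Q_{0,t}(x,\cdot)-\muin Q_{0,t}\|_\tv\simeq\vartheta(t)$ for every admissible $t$.
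\end{theorem}

The double digraphs of \cite[Theorem 1.5]{CQ} correspond to a sequence that switches once, from the identity to an independent uniform permutation. A union bound over the switching time recovers that theorem for our model, including the switching times close to $\tent$ that it omits.

We turn to the position of the walk. Let $c_j$ be the probability that one update fixes $j$ given distinct tails, with $c_j=c_m$ for $j>m$. Put
\[
p_t=c_1c_2\cdots c_t,\qquad \Dw(t)=\|\bP_{\si,x}(X_t=\cdot)-\muin\|_\tv .
\]

\begin{theorem}\label{th:rw}
Let $\kappa$ be any conjugation invariant law with $\rho\to0$. If $t$ is admissible, or if $p_t\to0$, then
\begin{equation}\label{eq:rw}
\Dw(t)\simeq\rE\Big[p_t\,\vartheta(t)\,W_\infty-\sum_{j\ge1}c_j^{\,t}\,(W_j-W_{j-1})\Big]_+ .
\end{equation}
\end{theorem}

For full regenerations and $t=\beta/\alpha$ this reduces to $e^{-\beta}\Phi(\vartheta(t))$, in agreement with \cite[Theorem 1.7]{CQ}. Small updates behave differently. The next statement applies to random transpositions, and to block shuffles of size $o(m)$ performed at every step.

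\begin{corollary}\label{co:rw}
Suppose that $\rho>0$, that every update moves $O(1+\rho m)$ tails, and that $\rho\,\tent^2\to\gamma\in[0,\infty]$. Fix $\beta>0$. The first stage of the relaxation is as follows.
\begin{enumerate}
\item If $\gamma=0$, then $\Dw(\beta\tent)\simeq1$ for $\beta<1$, and $\Dw(\beta\tent)\simeq q$ for $\beta>1$.
\item If $\gamma=\infty$, then $\Dw(\beta\rho^{-1/2})\simeq\Phi(e^{-\beta^2/2})$.
\item If $\gamma\in(0,\infty)$, then $\Dw(\beta\tent)\simeq\Phi(e^{-\gamma\beta^2/2})$ for $\beta<1$, and $\Dw(\beta\tent)\simeq q$ for $\beta>1$.
\end{enumerate}
In all three cases there is a second stage,
\[
\Dw(\beta/\rho)\simeq q_\beta:=\frac12\,\rE\Big|\sum_{j\ge1}e^{-\beta j}(W_j-W_{j-1})\Big| ,
\]
and $\frac{e^{-\beta}}{2\D m}\sum_z|d_z^+-d_z^-|\le q_\beta\le Ce^{-\beta}$ with $C=C(\D)$.
\end{corollary}

In the second stage the proof identifies the law of $X_t$ as $(1-e^{-\beta})\sum_{j\ge0}e^{-\beta j}\muin P_\si^j$, a PageRank vector of the initial digraph. A rewired edge erases the starting point, but the old edges crossed afterwards restore the bias towards $\pi_\si$. So if a positive fraction of the vertices has $d^+\ne d^-$, complete relaxation takes time of order $1/\rho$. For random transpositions this is of order $n$, whereas the Eulerian case takes time $\tent$.

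We end with the relation to earlier work and the limits of our results. The scale $\rho\log^2n$ and the factor $e^{-\rho t^2/2}$ were found in the undirected setting in \cite{AGHH1,AGHH2}. In \cite{AGHHN} the dynamic distance is the static one times the probability of having crossed no rewired edge. The nonlinear function $\Phi$ and the second stage have no counterpart there. The comparison with a walk that makes random jumps (Lemma~\ref{le:jump}) adapts an idea of \cite{AGHH2,AGHHN}, and the analogy between regeneration and PageRank appears in \cite{CQ,CQ2}. A joint chain that mixes with its environment also occurs in \cite{OS}.

From \cite{BCS1,BCS2} we take the proxy $\muin P_\si^k$ for $\pi_\si$, the truncation of path weights, and the use of balls with at most one collision, which goes back to \cite{LS}. In place of their exploration of nice paths we combine a second moment estimate with Talagrand's inequality \cite{Tal}.

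We do not treat the out-configuration model of \cite{CQ}, nor non-admissible times in general. We also do not know whether \eqref{eq:joint} holds without (A) when $t\le L$. Sections~\ref{se:joint} and~\ref{se:rw} assume Theorem~\ref{th:seq} and Lemma~\ref{le:avoid}, which are proved in Section~\ref{se:seq}.

\section{The joint process}\label{se:joint}

\subsection{Preliminaries}
Constants $C$ depend only on $\D$, and $n$ is large. In this section and the next,
\[
k=\lfloor\min\{\rho^{-1/4},\log\log\log n\}\rfloor,\qquad\text{so that}\qquad k\to\infty,\quad k^3\rho\to0 .
\]
Times $t\ge L$ are admissible and have $\vartheta(t)=0$. The degree bounds give
\begin{equation}\label{eq:sup}
\muin Q_{s,s+j}(y)\le\D^{j+1}/n .
\end{equation}
Thus a set of at most $n/L$ vertices has mass $o(1)$ under these measures, even after summing over $j\le k$.

For two measures depending on $\si$, $x$ and possibly the updates, we write $\approx$ if their $\ell^1$ distance $Y$ satisfies $\bbE\max_x\bE Y\to0$. Since $\bbE\max_x\bE Y\le\bE\,\bbE\max_xY$, estimates that are uniform in $(h_s)$ may be applied conditionally on the updates.

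We denote by $e_s\in E^+_{X_{s-1}}$ the tail chosen at step $s$, so that $X_s=v(\si h_s(e_s))$. \emph{Freezing} means replacing $h_1,\dots,h_k$ by the identity in the motion of the walk. The first $k$ tails of the frozen walk are independent of the updates. Hence freezing changes the trajectory with probability at most $k^2\rho$.

Given $\cR\subset\cS$, call two vertices $u,u'$ \emph{related} if $g(E_u^+)\cap g'(E_{u'}^+)\ne\emptyset$ for some $g,g'\in\cR$. A vertex is related to itself, and to at most $\D|\cR|^2$ vertices in total.

\begin{lemma}\label{le:avoid}
Let $\cR$ be a deterministic set of at most $3L$ permutations containing $h_1,\dots,h_L$. With $\bbP$-probability at least $1-n^{-1/2}$, for every starting point, the walk has probability at most $C(3/4)^{k/2}+1/L$ of visiting related vertices at two times $k\le s<s'\le L$.
\end{lemma}

The next lemma replaces rewired edges by jumps.

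\begin{lemma}\label{le:jump}
Fix $r\le L$, configurations $\eta_1,\dots,\eta_r$, and $Z\subset E^+$ with $|Z|\le n^{2/3}$. Let $(\zeta_1,\dots,\zeta_r)\in\cS^r$ be random, with a law invariant under simultaneous conjugation by the permutations that fix $Z$ pointwise. Consider the walk that makes step $s$ in $\eta_s\circ\zeta_s$, with an initial law $\lambda$ independent of $\zeta$. Let $\cB$ be the event that the sets $Z$ and $\{e_s,\zeta_s(e_s)\}$, $s\le r$, are not pairwise disjoint. Choose distinct tails $a_1,\dots,a_r\notin Z$, and put
\[
S=\{s:\zeta_s(a_s)\ne a_s\},\qquad \tau=\max S,\qquad \max\emptyset=0 .
\]
Then the law of $X_r$ is within $\Pr(\cB)+o(1)$ in total variation of
\begin{equation}\label{eq:jump}
\Pr(\tau=0)\,\lambda P_{\eta_1}\cdots P_{\eta_r}+\sum_{s=1}^r\Pr(\tau=s)\,\muin P_{\eta_{s+1}}\cdots P_{\eta_r}.
\end{equation}
\end{lemma}

\begin{proof}
The law of $S$ does not depend on the choice of the $a_s$. Define a second walk that first samples $S$. At step $s$ it chooses $e_s$ as usual and moves to $v(\eta_s(e_s'))$, where $e'_s=e_s$ if $s\notin S$, and $e_s'$ is an independent uniform tail if $s\in S$. Its final law is \eqref{eq:jump}.

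Fix a trajectory $(e_s,e'_s)_{s\le r}$ outside $\cB$, and let $S_0=\{s:e_s'\ne e_s\}$. By invariance, the probability that $\zeta_s(e_s)=e'_s$ for all $s$ is unchanged if $(e_s')_{s\in S_0}$ is replaced by any tuple of distinct tails outside $Z\cup\{e_1,\dots,e_r\}$. It is therefore at most
\[
\Pr(S=S_0)\,(m-|Z|-2r)^{-|S_0|}=(1+o(1))\Pr(S=S_0)\,m^{-|S_0|}.
\]
The starting point and the choices of the $e_s$ contribute the same factor for both walks. So the trajectory is at most $1+o(1)$ times as likely for the first walk as for the second. Summing over trajectories proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:joint}}
Put $\hat\pi_\eta=\muin P_\eta^k$. Since $\pi_\si=\pi_\si P_\si^L$, Theorem~\ref{th:seq} with $h_s=\id$ gives
\begin{equation}\label{eq:proxy}
\bbE\|\pi_\si-\hat\pi_\si\|_\tv\to0 .
\end{equation}
We may thus replace $\nu$ by $\hat\nu(\eta,y)=\hat\pi_\eta(y)/m!$.

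When $\si$ is uniform, $\xi_t$ is independent of the updates. Also, $\xi_s(e)=\xi_t(e)$ if $g_{s+1},\dots,g_t$ all fix $e$. Coupling the walks gives $\bbE\bE\|\muin Q_{t-k,t}-\hat\pi_{\xi_t}\|_\tv\le k^2\rho$. By Theorem~\ref{th:seq}(2),
\begin{equation}\label{eq:end}
\muin Q_{s,t}\approx\hat\pi_{\xi_t},\qquad 0\le s\le t-k,
\end{equation}
also when $s$ depends on the updates.

If $t\ge L$, Theorem~\ref{th:seq}(1) and \eqref{eq:end} show that the law of $X_t$ given the updates is $\approx\hat\pi_{\xi_t}$. Then $\Dj(t)\simeq\cE(t)$, as required. From now on $t<L$.

For $s\le t$ and $h\in\cS$, consider the sequence equal to $\id$ before time $s$ and to $h$ from time $s$ on. Let $U_x^{s,h}$ be the corresponding set in Theorem~\ref{th:seq}; it has at most $n/L^2$ elements. Let $\cN$ be the set of pairs $(h,y)$ such that $h$ has at least $n^{1/4}$ fixed points or $y\in\bigcup_sU_x^{s,h}$. We identify $h$ with $\si h$. A uniform permutation has one fixed point on average, so \eqref{eq:sup} gives $\hat\nu(\cN)=o(1)$.

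We will prove that, as measures on the complement of $\cN$,
\begin{equation}\label{eq:goal}
\bP_{\si,x}(h_t=h,X_t=y)\approx\bE\big[(1-\vartheta(t)\chi_t)\ind(h_t=h)\big]\,\hat\pi_{\si h}(y).
\end{equation}
This implies \eqref{eq:joint}, because the total variation distance is the sum of the positive parts of $\hat\nu$ minus the law of the chain, and $\cN$ contributes at most $\hat\nu(\cN)$.

By (A), an update is generated by first sampling its \emph{type}, which is a block size or a conjugacy class. Let $A_s$ be the complement of the block of $g_s$, or its set of fixed points if the type is a class. Given the types, the $A_s$ are independent uniform sets of prescribed sizes.

Set $\delta=\rho+1/m$, and call $g_s$ \emph{big} if $|A_s|\le\delta m$. A big update is a block shuffle, and an update is big with probability at most $2\rho$. We may therefore discard the event that one of the first $k$ or last $k$ updates is big. If a product of updates contains a big update $g_s$, then conditioning on the other factors shows that it fixes a given tail with probability at most
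\begin{equation}\label{eq:fix}
(|A_s|+2)/m .
\end{equation}
We prove \eqref{eq:goal} with both sides restricted to each of three events, all determined by the types.

\subsubsection{No big update, or exactly one and it has $|A_s|>n^{1/2}$}\label{case:a}
Put $\theta_s=|A_s|/m$. If $g_s$ is not big, convexity gives $-\log\theta_s\le2(1-\theta_s)\log(1/\delta)$. Since $\bE[1-\theta_s]\le\delta$, the updates that are not big contribute at most $2L\delta\log(1/\delta)=o(\log n)$ in mean to $-\sum_s\log\theta_s$. Thus, in the present case, $m\prod_s\theta_s\ge n^{1/3}$ outside an event of probability $o(1)$.

Given the types, $|\bigcap_sA_s|$ has mean $m\prod_s\theta_s$. Its variance is at most its mean, since the events $\{e\in\bigcap_sA_s\}$ are negatively correlated. So $h_t$ has at least $n^{1/4}$ fixed points outside an event of probability $o(1)$. Both sides of \eqref{eq:goal} then have mass $o(1)$ off $\cN$.

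\subsubsection{Exactly one big update $g_i$, with $|A_i|\le n^{1/2}$}\label{case:b}
Write $A=A_i$ and $h_t=h'g_ih''$, where $h'=h_{i-1}$ and $h''=g_{i+1}\cdots g_t$. Given $A$ and the other updates, $h_t$ is uniform among the permutations that send $h''^{-1}(z)$ to $h'(z)$ for all $z\in A$. This law depends only on
\[
Y=\big(A,\ h'|_A,\ h''^{-1}|_A\big).
\]
So, given the types and $Y$, the permutation $h_t$ is independent of $(g_s)_{s\ne i}$.

Let $\cF$ be generated by the types, $Y$ and $h_t$. Given $\cF$, the law of $(g_s)_{s\ne i}$ is invariant under conjugation by the permutations that fix $Z=A\cup h'(A)\cup h''^{-1}(A)$ pointwise. Moreover $\xi_s=\eta_s\circ\zeta_s$, with
\[
(\eta_s,\zeta_s)=\begin{cases}(\si,\ g_1\cdots g_s)&\text{if }s<i,\\ (\xi_t,\ (g_{s+1}\cdots g_t)^{-1})&\text{if }s\ge i.\end{cases}
\]
We freeze the first $k$ steps and apply Lemma~\ref{le:jump} to the steps $k+1,\dots,t$, conditionally on $\cF$.

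We first check that $\cB$ is unlikely. If two of the sets $\{e_s,\zeta_s(e_s)\}$ meet, the walk visits two vertices related through $\cR=\{\id\}\cup\{h_s,\zeta_s:s\le t\}$. This is ruled out by Lemma~\ref{le:avoid}.

To control $Z$, take a uniform $\tilde g\in\cS$ independent of $A$, and construct $g_i$ by deleting the elements of $A$ from the cycles of $\tilde g$ and making them fixed points. Then $g_i(e)=\tilde g(e)$ unless $e\in A$ or $\tilde g(e)\in A$. The walk that uses $\tilde g$ in place of $g_i$ is, jointly with the other updates, independent of $A$. For it to separate from the true walk at step $s$, or for $\{e_s,\zeta_s(e_s)\}$ to meet $Z$, one of a bounded number of tails independent of $A$ must lie in $A$. The total probability is $O(L|A|/m)=o(1)$.

Next we identify the law of $\tau$. Let $u_1,\dots,u_t$ be independent uniform tails. With probability $1-o(1)$ they are distinct and lie outside $Z$, so they can serve as the tails $a_s$. It follows that $\tau>t-k$ has probability at most $k^2\rho+o(1)$. By \eqref{eq:fix}, the event $\{\tau=0\}$ agrees, up to probability $k^2\rho+o(1)$, with
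\[
\big\{h_s(u_s)\in\{u_s,h_t(u_s)\}\text{ for all }s\le t\big\}.
\]
Indeed, for $s<i$ the option $h_s(u_s)=h_t(u_s)$ requires $g_{s+1}\cdots g_t$ to fix $u_s$, and for $s\ge i$ the option $h_s(u_s)=u_s$ requires $g_1\cdots g_s$ to do so. In each case the other option is $\zeta_s(u_s)=u_s$. The displayed event has probability $\chi_t$ given the updates. Therefore $\bP(\tau=0\mid\cF)-\bE[\chi_t\mid\cF]\to0$ in $L^1$ on the present case.

Finally, apply Theorem~\ref{th:seq} to the sequence $(\eta_s)$, whose last $k$ terms equal $\xi_t$. In \eqref{eq:jump}, every term with $0<\tau\le t-k$ is close to $\hat\pi_{\xi_t}$. The term with $\tau=0$ is close to $(1-\vartheta(t))\hat\pi_{\xi_t}$ outside $U_x^{i,h_t}$. Off $\cN$ we obtain
\[
\bP_{\si,x}(X_t=\cdot\mid\cF)\approx\big(1-\vartheta(t)\bE[\chi_t\mid\cF]\big)\hat\pi_{\xi_t},
\]
which gives \eqref{eq:goal}.

\subsubsection{At least two big updates}\label{case:c}
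Let $g_i,g_j$ with $i<j$ be the first two. By \eqref{eq:fix}, the factor $s=j-1$ of $\chi_t$ has mean $o(1)$. It remains to show that the law of $X_t$ given $h_t$ is $\approx\hat\pi_{\xi_t}$.

Let $\cF$ be generated by the types, the updates other than $g_i,g_j$, the sets $A_i,A_j$, and $h_j$. Then $h_j,\dots,h_t$ are $\cF$-measurable. Put $h'=g_{i+1}\cdots g_{j-1}$. Given $h_{j-1}$ and $A_j$, the permutation $h_j$ is uniform among those agreeing with $h_{j-1}$ on $A_j$. Consequently, given $\cF$, the update $g_i$ is uniform among the permutations with prescribed values on $A_i\cup h'(A_j)$.

For $i\le s<j$, step $s$ evaluates $g_i$ at the single point $z_s=g_{i+1}\cdots g_s(e_s)$. Suppose that
\begin{equation}\label{eq:fresh}
z_{j-1}\notin A_i\cup h'(A_j)\cup\{z_i,\dots,z_{j-2}\}.
\end{equation}
Then, given $\cF$ and the past of the walk, $g_i(z_{j-1})$ is uniform on a set of at least $(1-2\delta)m-L$ tails. So the conditional law of $X_{j-1}$ is within $o(1)$ of $\muin$.

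We bound the probability that \eqref{eq:fresh} fails, now conditioning only on the types.
\begin{itemize}
\item The event $z_{j-1}\in h'(A_j)$ means $e_{j-1}\in A_j$. It has probability at most $\delta$, by independence.
\item The event $z_{j-1}=z_s$ with $i\le s<j-1$ forces $X_{j-1}=X_s$. Since $i>k$, Lemma~\ref{le:avoid} applies.
\item The earlier evaluations of $g_i$ involve at most $2L$ tails, as arguments or values. A value that was not an argument is moved by $g_i$, so it is not in $A_i$. The tails not involved are exchangeable. Hence a new argument lies in $A_i$ with conditional probability at most $\delta m/(m-2L)$.
\end{itemize}
The law of $X_t$ given $\cF$ is therefore $\approx\muin Q_{j-1,t}$, and \eqref{eq:end} completes the proof. \qed

\subsection{Proof of Corollary \ref{co:joint}}
For (1) and (2) we may assume $t<L$. Admissibility was used only in \ref{case:b}. In (1) this case never occurs. In (2), if it occurs, all the other updates are trivial, so $h_t$ has at least $m-K$ fixed points. Since $m-K\to\infty$, we can add such permutations to $\cN$. In both situations \eqref{eq:goal} then holds without the term $\vartheta(t)\chi_t$, at all times.

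In (3) the number of block shuffles up to time $t$ is asymptotically Poisson with mean $\beta$. If there is none, then $h_t=\id$. If there is one, then $\chi_t=1$, and $h_t$ has density $N(N-1)\cdots(N-r+1)$ with respect to the uniform law, where $N$ is its number of fixed points.

If there are at least two, then $\chi_t\to0$ in probability, as in \ref{case:c}. Moreover $h_t$ is within $o(1)$ of uniform. Indeed, a product $g_ig_j$ of two such shuffles is a uniform extension of $g_i|_{A_j}$, and this restriction is within $O(r^2/m)$ of a uniform injection. Insert the three contributions in \eqref{eq:joint}, and recall that $N$ is asymptotically Poisson with mean one under the uniform law. \qed

\begin{remark}\label{re:stat}
Let $\pi^{\rm J}$ be a stationary law of the joint chain whose first marginal is uniform. Start the chain from $\pi^{\rm J}$ and run it for $L$ steps. Given the initial state and the updates, the law of $X_L$ is $\approx\hat\pi_{\xi_L}$, and $\xi_L$ is uniform. Hence $\|\pi^{\rm J}-\nu\|_\tv\to0$.
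\end{remark}

\begin{remark}\label{re:rest}
Suppose that the walk rests at full regenerations, as in \cite{CQ}, and that $t=\beta/\alpha$ is admissible. The number $R$ of regenerations is tight. With probability $1-o(1)$ they are more than $k+1$ steps away from each other and from $0$ and $t$. Given their times, deleting the rests yields our process at time $t-R$ with prescribed types. The argument above applies to these types, and $\vartheta(t-R)=\vartheta(t)+o(1)$. The profile is again $e^{-\beta}(1+\beta\vartheta(t))$.
\end{remark}

\section{Trichotomy for the random walk}\label{se:rw}
We first record a bound on the martingale. With $\bar a$ denoting the parent of $a$,
\[
W_j-W_{j-1}=\frac1{d_o^-}\sum_{a\text{ at depth }j}\omega(\bar a)\Big(\frac{d_a^-}{d_a^+}-1\Big).
\]
Given the first $j-1$ generations, the summands are independent and centred. Since $\omega(\bar a)\le2^{-(j-1)}$ and $\rE W_{j-1}=1$,
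\begin{equation}\label{eq:mart}
\rE(W_j-W_{j-1})^2\le C2^{-j}.
\end{equation}

\subsection{Proof of Theorem \ref{th:rw}}
Note that $c_j\ge1-j\rho$. If $t\le2k$, then with probability $1-o(1)$ the walk follows $\si$, and so ends in a given set of at most $\D^{2k}$ vertices. Thus $\Dw(t)\simeq1$. The right hand side of \eqref{eq:rw} also tends to $1$, by \eqref{eq:mart}. We now assume $t>2k$.

Let $t_0=(t-L)_+$. Consider the walk that starts from $x$ at time $t_0$, makes $k$ steps in $\si$, and then follows $\xi_{t_0+k+1},\dots,\xi_t$. Its law at time $t$ is $\approx\bP_{\si,x}(X_t=\cdot)$. For $t\le L$ this is freezing. For $t>L$, Theorem~\ref{th:seq} shows that both laws are $\approx\muin Q_{t-k,t}$ given the updates.

Apply Lemma~\ref{le:jump} to the steps $t_0+k<s\le t$, with $Z=\emptyset$, $\eta_s=\si$ and $\zeta_s=h_s$. The event $\cB$ is negligible by Lemma~\ref{le:avoid}. Write $\mu_j=\muin P_\si^j$ and $b_j=\bP(\tau\le t-j)$. By Theorem~\ref{th:seq}(2) we may replace $\mu_j$ by $\mu_k$ for $j\ge k$. This gives
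\begin{equation}\label{eq:law}
\bP_{\si,x}(X_t=\cdot)\approx\bP(\tau=0)\big(P_\si^{t-t_0}(x,\cdot)-\mu_k\big)+\muin+\sum_{j=1}^kb_j(\mu_j-\mu_{j-1}).
\end{equation}

We compute the coefficients. For a tail $a$, the sequence $a,\ g_s(a),\ g_{s-1}g_s(a),\dots,h_s(a)$ is a Markov chain that either stays put or jumps to a uniformly chosen different tail. The probability that it jumps at least once and ends at $a$ is at most $1/(m-1)$. Up to this error, $h_s(a)=a$ means that $g_1,\dots,g_s$ all fix $a$. Hence, for $1\le j\le k$,
\[
b_j=c_j^{\,t-j+1}c_{j-1}\cdots c_1+O(j/m)=c_j^{\,t}+O(j^2\rho+j/m).
\]
The errors sum to $o(1)$. In the same way, $\bP(\tau=0)=p_t+o(1)$ when $t\le L$.

Theorem~\ref{th:seq}(1) gives $P_\si^{t-t_0}(x,\cdot)\approx(1-\vartheta(t))\mu_k$ outside a set of at most $n/L^2$ vertices. We do not need this when $t\le L$ and $p_t\to0$. When $t>L$ we have $\vartheta(t)=0$, so the value of $\bP(\tau=0)$ is irrelevant. The exceptional set is negligible for $\mu_0,\dots,\mu_k$ by \eqref{eq:sup}. With $W_j^\si(y)=\mu_j(y)/\muin(y)$, we deduce from \eqref{eq:law} that, up to an error vanishing in probability uniformly in $x$,
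\begin{equation}\label{eq:local}
\Dw(t)=\sum_y\muin(y)\Big[p_t\vartheta(t)W_k^\si(y)-\sum_{j=1}^kc_j^{\,t}\big(W_j^\si(y)-W_{j-1}^\si(y)\big)\Big]_+ .
\end{equation}

The bracket is bounded by $Ck\D^k$ and depends only on the in-neighbourhood of $y$ of depth $k$. Take two independent vertices with law $\muin$ and expose their in-neighbourhoods one edge at a time. These can be coupled with two independent copies of the tree, with failure probability at most $C\D^{2k}/n$. When the coupling succeeds, $W_j^\si=W_j$ for $j\le k$. So the sum in \eqref{eq:local} has variance $o(1)$, and its mean is within $o(1)$ of the same expression on the tree. By \eqref{eq:mart}, replacing $k$ by $\infty$ costs $O(2^{-k/2})$. This proves \eqref{eq:rw}. \qed

The same coupling and \eqref{eq:proxy} give $q=\bbE\|\pi_\si-\muin\|_\tv+o(1)$.

\subsection{Proof of Corollary \ref{co:rw}}
Two given tails are both moved by an update with probability $O(\rho(\rho+1/m))$. The Bonferroni inequalities give
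\[
1-c_j=j\rho\,\big(1+O(j\rho+j/m)\big).
\]
In (1)--(3) the time is admissible, $t=O(\log n)$ and $\rho t\to0$. Hence $p_t=e^{-\rho t^2/2}+o(1)$, and $c_j^{\,t}\to1$ for each fixed $j$. By \eqref{eq:mart}, the right hand side of \eqref{eq:rw} equals $\Phi(e^{-\rho t^2/2}\vartheta(t))+o(1)$. This yields the three cases.

If $t=\beta/\rho$, then $c_j^{\,t}\to e^{-\beta j}$ for each fixed $j$. Since $p_t\le c_j^{\,t-j+1}$ for every $j$, we have $p_t\to0$. The series in \eqref{eq:rw} is centred, so we obtain $q_\beta$. Summation by parts in \eqref{eq:law} gives the PageRank vector mentioned in the introduction.

The upper bound on $q_\beta$ follows from \eqref{eq:mart}. For the lower bound, condition on the labels of the root and its first child $a$. Jensen's inequality gives
\[
2q_\beta\ge\frac{e^{-\beta}}{\D}\,\rE\Big|\frac{d_a^-}{d_a^+}-1\Big|=\frac{e^{-\beta}}{\D m}\sum_z|d_z^+-d_z^-| .\qquad\qed
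\]

\section{Cutoff in sequences of digraphs}\label{se:seq}
In this section $(h_s)$ is deterministic and $k$ is as in Theorem~\ref{th:seq}. All estimates are uniform in $(h_s)$. We say that step $s$ \emph{uses} the tail $a_s=h_s(e_s)$, so that $X_s=v(\si(a_s))$. Set
\[
\ell=\lceil100\log\log n\rceil,\qquad \ell_1=10\D\ell,\qquad w=2\D\ell_1 .
\]
Note that $(3/4)^{\lfloor\ell/2\rfloor}\le L^{-14}$.

The proof has three parts. We first show that the walk spreads out at an exponential rate. We then prove the theorem in expectation, conditionally on a neighbourhood of the starting point. Finally, concentration allows a union bound over starting points.

\subsection{Local structure}
\begin{lemma}\label{le:local}
Let $\cR$ be as in Lemma~\ref{le:avoid}. There is an event $\cG$, with $\bbP(\cG)\ge1-n^{-1/2}$, on which the conclusion of Lemma~\ref{le:avoid} holds and
\begin{equation}\label{eq:spread}
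Q_{s,s+j}(z,y)\le(3/4)^{\lfloor\min\{j,\ell_1\}/2\rfloor}\qquad\text{for all }z,y\text{ and }s+j\le L .
\end{equation}
\end{lemma}

\begin{proof}
Fix $(s,z)$. Expose $\si$, in breadth first order, on all tails that a walk started from $z$ at time $s$ can use in its first $\ell_1$ steps, stopping at time $L$. There are at most $\D^{\ell_1+1}=n^{o(1)}$ exposures. The \emph{discovered} vertices are $z$ and the vertices of the exposed heads.

An exposure is a \emph{collision} if the vertex of the new head is related to a vertex discovered earlier. Each exposure is a collision with conditional probability at most $n^{-1+o(1)}$. By a union bound, the event $\cG$ that none of these explorations has two collisions has probability at least $1-n^{-1+o(1)}$.

Work on $\cG$, and let $y^*$ be the vertex reached by the collision, if there is one. Every other vertex has at most one exposed head, and $y^*$ has at most two. If it has two, the first was exposed from a vertex unrelated to $y^*$. The walk can then never go from $y^*$ into that head in one step.

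Let $M_j=\max_yQ_{s,s+j}(z,y)$, for $j\le\ell_1$. At step $j$ each head receives mass at most $M_{j-1}/2$. So $M_j\le M_{j-1}$, and vertices other than $y^*$ have mass at most $M_{j-1}/2$. By the preceding paragraph,
\[
M_{j+1}\le M_j/2+M_{j-1}/4\le\tfrac34M_{j-1}.
\]
This proves \eqref{eq:spread} for $j\le\ell_1$. For larger $j$, apply it to the last $\ell_1$ steps.

Consider next a step $u\to u'$ inside the explored region, with $u,u'\ne y^*$. The tail it uses was exposed from an already discovered vertex $u_0$ related to $u$, and this exposure discovered $u'$. The vertex $u$ was discovered strictly earlier than $u'$, since otherwise its discovery would be a collision with $u_0$. Thus a piece of trajectory that avoids $y^*$ repeats no vertex. Also, of two distinct related discovered vertices, one must be $y^*$. So, within the first $\ell_1$ steps, if the walk is at related vertices at two different times, it visits $y^*$ between these times, endpoints included.

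We now bound the probability that $X_s$ and $X_{s'}$ are related for some $k\le s<s'\le L$.
\begin{itemize}
\item Pairs with $s'\le2\ell$ require a visit to $y^*$ during $[k,2\ell]$. By \eqref{eq:spread} they contribute at most $C(3/4)^{k/2}$.
\item Pairs with $s'-s\ge\ell$ contribute at most $L^2\cdot\D|\cR|^2\cdot L^{-14}$, by the Markov property at time $s$.
\item For the remaining pairs, use the exploration from $(s'-2\ell,X_{s'-2\ell})$. Its exceptional vertex must be visited after at least $\ell$ steps. This has probability at most $CL^{-14}$ for each $s'$.
\end{itemize}
Adding the three bounds proves Lemma~\ref{le:avoid}.
\end{proof}

\subsection{A second moment estimate}
For a partial matching $b$ of tails to heads, let $\bbP_b$ be the uniform law on the configurations that extend $b$. In this subsection the walk is started by sampling the tail $a_1$ used at step $1$ from a law $\lambda$. We consider two situations:
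\begin{itemize}
\item[(I)] $\max_a\lambda(a)\le\D/m$;
\item[(II)] $\lambda=\delta_a$, where $a$ is unmatched in $b$.
\end{itemize}

\begin{lemma}\label{le:two}
Assume {\rm(II)} and $|b|\le2n^{1/10}$. Let $X,X'$ be two walks, independent given $\si$. Averaged over $\bbP_b$, the joint law of the vertices $X_s,X'_s$, $\ell<s\le L$, is within $o(1)$ of that of independent samples from $\muin$.
\end{lemma}

\begin{proof}
Run the walks in parallel. At each step choose both tails, and then expose their heads. Outside an event of probability $O(n^{-4/5})$ per step, three things hold: distinct tails receive independent uniform heads; these heads belong to distinct vertices; and no tail available at the next step is already matched. Indeed, only $O(n^{1/10})$ heads must be avoided.

While the walks are together, they choose the same tail with probability at most $1/2$. So they separate by step $\ell+1$ with probability at least $1-2^{-\ell}$. From then on they visit independent vertices with law $\muin$.
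\end{proof}

\begin{lemma}\label{le:second}
Let $|b|\le n^{1/10}$ and $1\le r\le L-k$. In situation {\rm(I)} put $p=1$. In situation {\rm(II)} assume $r>\ell$ and put $p=1-\vartheta(r-1-\ell)$. If $\lambda_r$ is the law of $X_r$ given $\si$, then, uniformly in these data,
\[
\bbE_b\sum_y\big[p\,\muin Q_{r,r+k}(y)-\lambda_rQ_{r,r+k}(y)\big]_+\to0 .
\]
\end{lemma}

\begin{proof}
A trajectory $(a_1,X_1,\dots,a_r,X_r)$ has \emph{weight} $\lambda(a_1)\prod_{s=1}^{r-1}1/d^+_{X_s}$. In (I) every trajectory is called \emph{light}. In (II) it is light if $\prod_{s=\ell+1}^{r-1}d^+_{X_s}>n$. A light trajectory has weight at most $\D/n$.

Let $b'$ extend $b$, with $|b'|\le2n^{1/10}$ and, in (II), with $a$ unmatched. Call a trajectory \emph{nice} if it is light, its vertices are distinct, and its tails are distinct and unmatched in $b'$. Let $M(z)$ be the probability, given $\si$, that the trajectory is nice and ends at $z$. We claim that if $z,z'$ have no head matched in $b'$, then
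\begin{align}
\bbE_{b'}M(z)&\ge(p-o(1))\,\muin(z),\label{eq:m1}\\
\bbE_{b'}[M(z)M(z')]&\le(p^2+o(1))\,\muin(z)\muin(z')+Cn^{-2}\ind(z=z').\label{eq:m2}
\end{align}

\emph{Proof of \eqref{eq:m1}.} Any $r$ pairs made of distinct unmatched tails and distinct unmatched heads belong to $\si$ with probability at least $m^{-r}$. We may therefore bound $\bbE_{b'}M(z)$ from below using a walk that draws an independent uniform head at every step. That walk ends at $z$ with probability $\muin(z)$. Given this, it is light with probability $p$. It repeats a vertex or a tail, or meets a tail or head of $b'$, with probability $O(L(L+|b'|)/n)$.

\emph{Proof of \eqref{eq:m2}.} The left hand side is the averaged probability that two walks are nice and end at $z$ and $z'$. Suppose first that the last tail of each walk is not used by the other walk. Generate both up to the choice of their last tails. They are both light with probability $p^2+o(1)$, by Lemma~\ref{le:two} in situation (II). The last two tails are distinct and unmatched, so they lead to $z$ and $z'$ with conditional probability at most $(1+o(1))\muin(z)\muin(z')$.

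By symmetry, it remains to treat the event $a'_r\in\{a_1,\dots,a_r\}$. On this event the first walk visits $z'$. The first walk is nice and ends at $z$ with probability at most $C/n$. If $z'\neq z$, it does so and also visits $z'$ with probability at most $CL/n^2$.

Condition on such a first walk. Let $u<r$ be the last step at which the second walk uses a tail outside $\{a_1,\dots,a_r\}$, with $u=0$ if there is none. Since $X_1,\dots,X_r$ are distinct, a tail in $\{a_1,\dots,a_r\}$ is determined by the vertex to which it leads. Also $X'_{s-1}=v(h_s^{-1}(a'_s))$. Going backwards from $z'$, we see that $u$ determines $a'_{u+1},\dots,a'_r$ and, if $u\ge1$, the vertex $X'_u$.

For $u=0$ this leaves at most one trajectory. It must be light, so it has probability at most $\D/n$. For $u\ge1$, niceness implies that $a'_u$ is unmatched when it is used. It leads to the required vertex with probability at most $C/n$, and the later choices have probability at most $2^{-(r-u)}$. The sum over $u$ is at most $C/n$. The total contribution is thus $O(n^{-2})$ if $z=z'$, and $O(Ln^{-3})$ otherwise. This proves \eqref{eq:m2}.

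\emph{Conclusion.} Write $Q=Q_{r,r+k}$ and $\bar\mu=\muin Q$, and fix $y$. Explore backwards from $y$ for $k$ generations: expose the tails $a'$ matched to the heads of $y$, pass to the vertices $v(h_{r+k}^{-1}(a'))$, and continue with $h_{r+k-1},\dots,h_{r+1}$. Let $b'$ be $b$ together with the exposed pairs. It determines $Q(\cdot,y)$.

Call $y$ \emph{regular} if all vertices met are distinct, none has a head matched in $b$, and, in (II), the tail $a$ is not exposed. There are at most $\D^{k+1}$ exposures, so the expected number of irregular vertices is $O(n^{1/5})$. By \eqref{eq:sup} they contribute $o(1)$ to the sum in the lemma.

If $y$ is regular, then $Q(z,y)\le2^{-k}$ for all $z$, and the vertices with $Q(z,y)>0$ have no head matched in $b'$. Put $Y=\sum_zM(z)Q(z,y)$, so that $Y\le\lambda_rQ(y)$. By \eqref{eq:m1} and \eqref{eq:m2},
\[
\bbE_{b'}\big(Y-p\bar\mu(y)\big)^2\le o(1)\bar\mu(y)^2+\frac{C}{n^2}\sum_zQ(z,y)^2\le o(1)\bar\mu(y)^2+C2^{-k}\,\frac{\bar\mu(y)}n .
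\]
Hence
\[
\bbE_{b'}[p\bar\mu(y)-Y]_+\le o(1)\bar\mu(y)+C2^{-k/2}\big(\bar\mu(y)+1/n\big).
\]
Averaging over $b'$ and summing over $y$ gives $o(1)+C2^{-k/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:seq}}
We use Talagrand's inequality for permutations \cite[Theorem 5.1]{Tal} in the following form. For a uniform bijection $\si$ between two finite sets and a nonempty set $A$ of such bijections,
\begin{equation}\label{eq:tal}
\begin{gathered}
\Pr(A)\,\Pr\big(d(\si,A)\ge u\big)\le e^{-u^2/16},\\
d(\si,A)=\sup_{G\ge0,\,\|G\|_2\le1}\ \min_{\si'\in A}\ \sum_eG(e)\ind(\si(e)\ne\si'(e)).
\end{gathered}
\end{equation}

We begin with (1). If $t\le w$, then $\vartheta(t)=1$ and every reachable vertex is in $U_x$, so there is nothing to prove. Assume $w<t\le L$. Fix $x$, and put $\bar\mu=\muin Q_{t-k,t}$. Let $\cH$ be the event $\prod_{s=0}^{t-1}d^+_{X_s}\le n/L^2$, on which $X_t\in U_x$. Define $F=F_1+F_2$ by
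\[
F_1(\si)=\sum_y\big[(1-\vartheta(t))\bar\mu(y)-Q_{0,t}(x,y)\big]_+,\qquad
F_2(\si)=\big[\vartheta(t)-\bP_{\si,x}(\cH)\big]_+ .
\]
We have $Q_{0,t}(x,U_x)\ge\vartheta(t)-F_2$, and $\bar\mu(U_x)=o(1)$ by \eqref{eq:sup}. Since $|f|=f+2[-f]_+$, the sum in (1) is at most $2F+o(1)$. It therefore suffices to prove, for each $\e>0$ and uniformly in $x$,
\begin{equation}\label{eq:conc}
\bbP(F>2\e,\ \cG)=o(n^{-2}),
\end{equation}
where $\cG$ is the event of Lemma~\ref{le:local} for $\cR=\{h_1,\dots,h_L\}$.

\emph{Conditional expectation.} Let $b$ be the restriction of $\si$ to the tails that the walk from $x$ can use in its first $\ell$ steps. Then $|b|\le\D^{\ell+1}$, and the law of $\si$ given $b$ is $\bbP_b$. Let $T$ be the first step that uses a tail unmatched in $b$. The law of $(T,a_T)$ is determined by $b$.

Call $b$ \emph{good} if $T>\ell_1$ has probability at most $1/L$. On $\cG$ the matching $b$ is good. Indeed, by \eqref{eq:spread}, step $\ell_1$ uses a tail of $b$ with probability at most $\D^{\ell+1}(3/4)^{\ell_1/2-1}\le1/L$.

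Fix a good $b$, and condition the walk on $(T,a_T)=(s,a)$ with $s\le\ell_1$. After a time shift by $s-1$ we are in situation (II). Apply Lemma~\ref{le:second} with $r=t-k-s+1$. Since $r-1-\ell\ge t-w$, admissibility gives
\[
p\ge1-\vartheta(t-w)=1-\vartheta(t)-o(1).
\]
Averaging over $(s,a)$ and using convexity, we get $\bbE_bF_1=o(1)$.

Under the same conditioning, $\cH$ contains the event $\prod_{u=s+\ell}^{t-1}d_{X_u}^+\le n2^{-w}$, because $\D^{\ell_1+\ell}L^2\le2^w$. By Lemma~\ref{le:two}, the probability of this event given $\si$ has variance $o(1)$ under $\bbP_b$. Its mean is at least
\[
\Pr(D_1\cdots D_t\le n2^{-w})-o(1)\ge\vartheta(t+w)-o(1)=\vartheta(t)-o(1).
\]
Thus $\bbE_bF_2=o(1)$. The set $A$ of extensions of $b$ with $F\le\e$ therefore has $\bbP_b(A)\ge1/2$, uniformly over good $b$.

\emph{Concentration.} Let $\si\in\cG$ extend $b$. For a tail $e$ unmatched in $b$, define $G(e)$ as the sum of two terms, both computed in the environment $(\si h_s)$:
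\begin{itemize}
\item twice the probability that the walk from $x$ uses $e$ by time $t$;
\item the probability that the walk started from $\muin$ at time $t-k$ uses $e$ by time $t$.
\end{itemize}
If $\si'$ also extends $b$, the walks for $\si$ and $\si'$ can be coupled until they use a tail on which $\si$ and $\si'$ differ. Hence
\[
F(\si)-F(\si')\le\sum_eG(e)\ind(\si(e)\ne\si'(e)).
\]
Clearly $\sum_eG(e)\le3L$. The walk from $x$ can use a tail outside $b$ only after step $\ell$. So \eqref{eq:spread} and \eqref{eq:sup} give $\max_eG(e)\le3L^{-13}$, and then $\|G\|_2^2\le L^{-11}$.

It follows that $F(\si)>2\e$ implies $d(\si,A)\ge\e L^{11/2}$. Apply \eqref{eq:tal} to the bijection between the tails and heads unmatched in $b$. We obtain
\[
\bbP_b(F>2\e,\ \cG)\le2\exp(-\e^2L^{11}/16).
\]
This proves \eqref{eq:conc}, and hence (1) for $t\le L$. For $t>L$, apply the bound on $F_1$ to the last $L$ steps, for which $\vartheta(L)=0$, and average over the position at time $t-L$.

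Part (2) is trivial if $t-s=k$. If $k<t-s\le L$, it is Lemma~\ref{le:second} in situation (I), with $b=\emptyset$ and $r=t-s-k$. If $t-s>L$, it follows from (1) applied to the last $L$ steps. The last assertion of the theorem follows from (1), (2) and \eqref{eq:sup}. \qed

\end{document}
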